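\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\newtheorem{intro}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Vol}{vol}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vz}{\boldsymbol z}
\newcommand{\vc}{\boldsymbol c}
\newcommand{\vm}{\boldsymbol m}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}

\begin{document}

\title{A short proof that floating with affine perimetral density $\frac13$ characterizes the ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 52A10; Secondary 53A04, 53A15}
\keywords{homothety conjecture, body of flotation, body of buoyancy, affine arc length, carousel}

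\begin{abstract}
B.~Zawalski proved that a planar convex body with boundary of class $C^2$ is an ellipse if its bodies of flotation and buoyancy are homothetic and each chord of flotation cuts off one third of the affine perimeter. We give a short proof that uses only calculus and shows that the homothety assumption can be dropped. Three consecutive chords form a triangle, and the vertices of this triangle obey the equation of the harmonic oscillator. The same computation gives Zawalski's two affine counterparts of the theorems of H.~Auerbach.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K\subset\mathbb R^2$ be a convex body and let $0<\delta<\Vol_2(K)$. A chord that cuts off from $K$ a cap of area $\delta$ is called a \emph{chord of flotation}. The envelope of these chords is the boundary of the \emph{body of flotation} $F_\delta(K)$, and the centroids of the caps trace the boundary of the \emph{body of buoyancy} $B_\delta(K)$. Both constructions go back to C.~Dupin \cite{Dupin}.

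When $K$ is an ellipse of area greater than $2\delta$, the three bodies are homothetic. The \emph{homothety conjecture} of C.~Sch\"utt and E.M.~Werner \cite{SW} asks whether a homothety between $K$ and $F_\delta(K)$ characterizes ellipses (in higher dimensions, ellipsoids). A.~Stancu \cite{Stancu} and E.M.~Werner and D.~Ye \cite{WY} obtained positive results for smooth bodies and small $\delta$, while M.A.~Alfonseca, F.~Nazarov, D.~Ryabogin, A.~Stancu, and V.~Yaskin \cite{ANRSY} found planar counterexamples. We are concerned with the planar case of a companion problem:

\begin{question}[{Zawalski \cite[Question~3]{Z}}]\label{que:main}
Must $K$ be an ellipse if $F_\delta(K)$ and $B_\delta(K)$ are homothetic?
\end{question}

B.~Zawalski \cite[Theorems~1--3]{Z} derived two conservation laws from this assumption, and then answered the question affirmatively when each chord of flotation cuts off one third of the affine perimeter. We give new proofs of all three results, and obtain the last and principal one in a stronger form. In the following statements, $K\subset\mathbb R^2$ is a convex body with boundary of class $C^2$, whose curvature is allowed to vanish, and $0<\delta<\Vol_2(K)$.

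\begin{intro}\label{thm:distance}
If $F_\delta(K)$ and $B_\delta(K)$ are homothetic, then all chords of flotation have the same affine distance between their endpoints.
\end{intro}

\begin{intro}\label{thm:length}
If $F_\delta(K)$ and $B_\delta(K)$ are homothetic, then all chords of flotation cut off from $\partial K$ arcs of the same affine length.
\end{intro}

\begin{intro}\label{thm:main}
If each chord of flotation cuts off from $\partial K$ one third of its affine perimeter, then $K$ is an ellipse.
\end{intro}

\noindent Theorem~\ref{thm:main} is \cite[Theorem~3]{Z} with the homothety assumption removed. In Theorems~\ref{thm:distance} and~\ref{thm:length}, as in the proofs in \cite[\S4.1]{Z}, the homothety is understood to match the points of the two boundaries that come from the same cap. This is automatic if $\delta<\frac12\Vol_2(K)$ and the ratio is positive (Proposition~\ref{prop:match}). Theorem~\ref{thm:main} does not depend on any such convention.

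The Euclidean models of these theorems belong to Ulam's floating body problem. The first two correspond to results of H.~Auerbach \cite{Auerbach}. The third corresponds to a result of J.~Bracho, L.~Montejano, and D.~Oliveros \cite{BMO}, who studied moving polygons of chords of flotation under the name of \emph{carousels}. Further Euclidean densities are treated in \cite{AKZ,AK}, and a centroaffine rigidity theorem of the same kind is due to M.~Bialy, G.~Bor, and S.~Tabachnikov \cite{BBT}.

The only earlier proof of the ellipse theorem known to us is that of \cite{Z}. It compares the curvatures of $\partial F_\delta(K)$ and $\partial B_\delta(K)$ and their derivatives, analyzes a circumscribed triangle, and produces a third homothetic body, a body of illumination. A formula for the affine normal of $\partial B_\delta(K)$ then shows that $\partial F_\delta(K)$ is an affine sphere. The Blaschke--Deicke theorem makes it an ellipse, and one more characterization theorem leads back to $K$.

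We keep from \cite{BMO,Z} the idea of following a triangle of chords, and the fact that its centroid stays at rest also appears in both papers. The rest of that chain of arguments is replaced by two observations. First, the identity \eqref{eq:key} shows that a single scalar $q$ attached to the chord is constant. Second, once $q$ is constant, three linear equations determine the velocities of the vertices, and the resulting motion can be integrated at sight. The proof of Theorem~\ref{thm:main} uses no body other than $K$ and no derivative of order higher than two.

Section~\ref{sec:definitions} fixes the notation, Section~\ref{sec:auxiliary} contains the formulas for a moving chord, and Section~\ref{sec:proofs} contains the proofs. The whole proof of Theorem~\ref{thm:main} consists of \S\ref{sec:flotation} and \S\ref{sec:carousel}.

\section{Definitions and basic concepts}\label{sec:definitions}

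\subsection{Affine differential geometry}

Let $\gamma:\mathbb R\to\partial K$ be the counterclockwise parametrization by Euclidean arc length. We denote its period by $P$ and its curvature by $\kappa=\det(\gamma',\gamma'')\geq0$. Put
\[
\sigma(s)=\int_0^s\kappa(u)^{\frac13}\,\mathrm du .
\]
The \emph{affine length} of the arc $\gamma([s,t])$ is $\sigma(t)-\sigma(s)$, and the \emph{affine perimeter} of $K$ is $\sigma(P)$.

Let $\vx,\vy\in\partial K$ have non-parallel tangent vectors $\vx',\vy'$, and let $\vc=\vy-\vx$. The chord and the two tangent lines bound a triangle of signed area
\begin{equation}\label{eq:T}
T=\frac{\det(\vx',\vc)\det(\vc,\vy')}{2\det(\vx',\vy')},
\end{equation}
and the \emph{affine distance} from $\vx$ to $\vy$ is $\|\vc\|=2T^{\frac13}$.

\subsection{Bodies of flotation and buoyancy}

We direct each chord of flotation $[\vx,\vy]$ so that its cap of area $\delta$ lies on the right. The cap is then bounded by the chord and by the counterclockwise arc from $\vx$ to $\vy$, which we call the \emph{floating arc}. We write $\vm=\frac12(\vx+\vy)$ for the midpoint of the chord and $\vb$ for the centroid of the cap. By definition, $\vb$ traces $\partial B_\delta(K)$. By the Second Theorem of Dupin, which is formula \eqref{eq:q} below, $\vm$ traces the envelope $\partial F_\delta(K)$.

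\section{Auxiliary results}\label{sec:auxiliary}

\subsection{The body of flotation}\label{sec:flotation}

For $s\leq t\leq s+P$, the cap bounded by $\gamma([s,t])$ and its chord $\vc=\gamma(t)-\gamma(s)$ has area
\[
A(s,t)=\frac12\int_s^t\det(\gamma(u)-\gamma(s),\gamma'(u))\,\mathrm du,
\]
so that
\[
\frac{\partial A}{\partial s}=-\frac12\det(\gamma'(s),\vc),\qquad
\frac{\partial A}{\partial t}=\frac12\det(\vc,\gamma'(t)).
\]
In particular, $A$ is of class $C^2$. When $0<A<\Vol_2(K)$, the chord passes through the interior of $K$, and both determinants are positive. Hence $A(s,t)=\delta$ has a unique solution $t=t(s)$. By the implicit function theorem, $t$ is of class $C^2$ and $t'>0$.

Put $\vx=\gamma(s)$ and $\vy=\gamma(t(s))$. Differentiating $A(s,t(s))=\delta$ shows that
\begin{equation}\label{eq:a}
a:=\det(\vx',\vc)=\det(\vc,\vy')>0.
\end{equation}
Therefore $\det(\vc,\vc')=2a$ and $\det(\vc,\vx'+\vy')=0$. The latter means that
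\begin{equation}\label{eq:q}
\vx'+\vy'=qa\,\vc
\end{equation}
for some scalar function $q$ of class $C^1$. An increasing change of parameter multiplies $\vx'$, $\vy'$, and $a$ by the same positive factor. Thus \eqref{eq:a} and \eqref{eq:q} hold in any such parameter, and \emph{$q$ depends only on the chord}.

\begin{proposition}\label{prop:key}
The affine length of the floating arc is constant if and only if $q$ is constant.
\end{proposition}

\begin{proof}
Write $\mu=qa$, so that $2\vx'=\mu\vc-\vc'$ and $2\vy'=\mu\vc+\vc'$. Since $\det(\vc,\vc')=2a$ and $\det(\vc,\vc'')=2a'$, we get
\begin{equation}\label{eq:key}
\det(\vy',\vy'')-\det(\vx',\vx'')
=\tfrac12\det(\mu\vc,\vc'')+\tfrac12\det(\vc',\mu'\vc+\mu\vc')
=\mu a'-\mu'a=-a^2q'.
\end{equation}
The affine length $\sigma(t(s))-\sigma(s)$ has derivative
\[
\kappa(t)^{\frac13}t'-\kappa(s)^{\frac13}=\det(\vy',\vy'')^{\frac13}-\det(\vx',\vx'')^{\frac13}
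\]
(cf.\ \cite[\S4.2]{Z}). By \eqref{eq:key}, it vanishes exactly where $q'$ does.
\end{proof}

\subsection{The body of buoyancy}

This subsection is needed only for Theorems~\ref{thm:distance} and~\ref{thm:length}. We first recall the classical formula for $\vb'$. As the chord moves, the cap gains signed area at the point $\vm+u\vc$, $|u|\leq\frac12$, at the rate $\det(\vc,\vm'+u\vc')\,\mathrm du=2au\,\mathrm du$. Its first moment $\delta\vb$ therefore satisfies
\begin{equation}\label{eq:b}
\delta\vb'=\int_{-1/2}^{1/2}(\vm+u\vc)\,2au\,\mathrm du=\frac a6\,\vc .
\end{equation}
Comparison with \eqref{eq:q} gives
\begin{equation}\label{eq:mb}
\vm'=3\delta q\,\vb',\qquad \vb'\neq\boldsymbol 0 .
\end{equation}
The next statement justifies the convention made in the introduction.

\begin{proposition}\label{prop:match}
Let $\delta<\frac12\Vol_2(K)$, and let $h$ be a homothety of positive ratio that maps $F_\delta(K)$ onto $B_\delta(K)$. Then $h(\vm)=\vb$ for every chord of flotation.
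\end{proposition}

\begin{proof}
There is exactly one directed chord of flotation in each direction, and $\det(\vc,\vc')>0$. So we may use the polar angle $\theta$ of $\vc$ as a parameter. By \eqref{eq:b}, $\vb$ is a regular closed curve with tangent angle $\theta$, hence a $C^1$ diffeomorphism of $\mathbb R/2\pi\mathbb Z$ onto the convex curve $\partial B_\delta(K)$. Thus $h(\vm(\theta))=\vb(\psi(\theta))$ for some non-constant function $\psi$ of class $C^1$.

On the open set where $\psi'\neq0$, differentiation gives $\vc(\theta)\parallel\vc(\psi(\theta))$. There we have $\psi(\theta)-\theta\in\pi\mathbb Z$, and so $\psi'=1$. By continuity, $\psi'\equiv1$, and $\psi(\theta)=\theta+k\pi$ for a fixed integer $k$.

The caps with parameters $\theta$ and $\theta+\pi$ are disjoint, so the vectors $\vm(\theta+\pi)-\vm(\theta)$ and $\vb(\theta+\pi)-\vb(\theta)$ both point to the left of $\vc(\theta)$. If $k$ were odd, the second would be a negative multiple of the first. Hence $k$ is even.
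\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Affine distance and affine arc length}

\begin{proof}[Proof of Theorems~\ref{thm:distance} and~\ref{thm:length}]
If the homothety has ratio $\lambda$, then $\vb'=\lambda\vm'$, and \eqref{eq:mb} shows that $q=1/(3\delta\lambda)$ is a non-zero constant. Theorem~\ref{thm:length} now follows from Proposition~\ref{prop:key}. Further,
\[
\det(\vx',\vy')=\det(\vx',\vx'+\vy')=qa^2\neq0,
\]
so \eqref{eq:T} gives $T=1/(2q)$. Hence $\|\vc\|^3=4/q=12\delta\lambda$, which proves Theorem~\ref{thm:distance}.
\end{proof}

\begin{remark}
The argument can be reversed. If the floating arcs have constant affine length, then $q$ is constant, and so is $\vm-3\delta q\,\vb$ by \eqref{eq:mb}. Thus $\vm$ traces either a single point or a homothetic copy of $\partial B_\delta(K)$. This explains why Theorem~\ref{thm:main} needs no homothety assumption.
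\end{remark}

\subsection{The triangular carousel}\label{sec:carousel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:key}, $q$ has the same value for all chords of flotation. Let $J$ be a connected component of the non-empty open set $\{s\in\mathbb R:\kappa(s)>0\}$.

\smallskip
\emph{The chords close up.} Let $s\in J$ and $s_*=t(t(t(s)))$. By assumption, $\sigma(s_*)=\sigma(s)+\sigma(P)=\sigma(s+P)$. Since $\sigma$ is non-decreasing and $\sigma'(s+P)>0$, we get $s_*=s+P$. So for $s\in J$ the points
\[
\vx_0=\gamma(s),\qquad \vx_1=\gamma(t(s)),\qquad \vx_2=\gamma(t(t(s)))
\]
form a triangle whose sides $\vc_i=\vx_{i+1}-\vx_i$ are all chords of flotation (indices are taken modulo $3$). By \eqref{eq:a} and \eqref{eq:q},
\[
\vx_i'+\vx_{i+1}'=qa_i\vc_i,\qquad a_i=\det(\vx_i',\vc_i)>0 .
\]

\smallskip
\emph{The velocities.} Solving these three equations, we find
\begin{equation}\label{eq:velocity}
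2\vx_i'=q\,(a_i\vc_i-a_{i+1}\vc_{i+1}+a_{i+2}\vc_{i+2}).
\end{equation}
As $\vc_0+\vc_1+\vc_2=\boldsymbol 0$, the determinant $D=\det(\vc_i,\vc_{i+1})$ does not depend on $i$. Taking the determinant of \eqref{eq:velocity} with $\vc_i$ gives
\[
2a_i=qD\,(a_{i+1}+a_{i+2}).
\]
The sum of these three equalities shows that $qD=1$. Then $3a_i=a_0+a_1+a_2$, so all the $a_i$ are equal, and \eqref{eq:velocity} becomes
\[
\vx_i'=qa_0\,(\vx_{i+1}-\vx_{i+2}),\qquad qa_0\neq0 .
\]

\smallskip
\emph{The orbit.} Let dots denote derivatives in the new parameter $\tau=\int qa_0\,\mathrm ds$, so that $\dot\vx_i=\vx_{i+1}-\vx_{i+2}$. The sum $\vx_0+\vx_1+\vx_2$ is constant, and after a translation it is zero. Then
\[
\ddot\vx_0=\dot\vx_1-\dot\vx_2=\vx_1+\vx_2-2\vx_0=-3\vx_0,
\]
whence $\vx_0=\vu\cos(\sqrt3\,\tau)+\vv\sin(\sqrt3\,\tau)$ for some constant vectors $\vu,\vv$. They are linearly independent, because $\kappa>0$ on $J$. Thus $\gamma(J)$ lies on an ellipse.

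In particular, $\kappa$ is bounded below on $J$ by a positive constant. Since $\kappa$ is continuous and would vanish at a finite endpoint of $J$, there is no such endpoint. Hence $J=\mathbb R$, and $\partial K$ is this ellipse.
\end{proof}

\begin{remark}
The smoothness assumption cannot be dropped altogether. Let $K$ be a regular pentagon $\vv_0\vv_1\vv_2\vv_3\vv_4$ centered at the origin, and let $\delta$ be the area of $\triangle\vv_0\vv_1\vv_2$. (For the classical description of floating polygons, see \cite{DHM} and the references there.) While $\vx$ runs over $[\vv_0,\vv_1]$, the point $\vy$ runs over $[\vv_2,\vv_3]$. If the lines containing these two sides meet at $\vz$, then the cap is $\triangle\vx\vz\vy$ with the fixed triangle $\triangle\vv_1\vz\vv_2$ removed. So $\triangle\vx\vz\vy$ has constant area $T$. Its centroid is $\frac13(2\vm+\vz)$, and therefore $\vb-\frac{2T}{3\delta}\vm$ is constant along this side.

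The number $T$ is the same for all five sides. By continuity, $\vb-\frac{2T}{3\delta}\vm$ is constant along the whole boundary, and by symmetry it is zero. Thus $F_\delta(K)$ and $B_\delta(K)$ are homothetic, and Question~\ref{que:main} has a negative answer among non-smooth bodies. All arcs of a polygon have affine length zero, so the pentagon also satisfies the one-third condition, in a degenerate way.
\end{remark}

\end{document}
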